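\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\pl}{\mathbin{\|}}
\newcommand{\lmerge}{\mathbin{\lfloor\!\!\lfloor}}
\newcommand{\cmerge}{\mathbin{|}}
\newcommand{\lm}{\mathbin{\triangleright}}
\newcommand{\cm}{\mathbin{\diamond}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}
\newcommand{\mv}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sv}[2]{\xrightarrow{\,#1\,}_{#2}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\FCCS}{\mathrm{CCS}_f}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Get}{\mathit{get}}
\newcommand{\Put}{\mathit{put}}

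\title{Bisimilarity has a Finite Axiomatization over CCS\\ with a Single Auxiliary Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergstra and Klop used two auxiliary binary operators to axiomatize parallel
composition finitely modulo bisimilarity, and it has been conjectured that one
cannot suffice. This paper refutes the conjecture. We add to the recursion,
relabelling and restriction free fragment of CCS one binary operator $f$, whose
rules are a subset of those for parallel composition, and give a finite axiom
system that is complete even for open terms. The operator satisfies
$x\pl y\approx f(x,y)+f(y,x)$, and is a counterexample to a published
impossibility theorem about such operators. We replace that theorem by a
classification: among all de Simone operators satisfying this law, we determine
exactly which ones yield a finite axiomatization. Finally, we show that no
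auxiliary \emph{binary} operator is needed at all. Two unary de Simone operators
suffice, and for closed terms so does one unary GSOS operator.
\end{abstract}

\section{Introduction}\label{Sect:intro}

The subject of this paper is the number of auxiliary operators that one needs in
order to describe parallel composition, modulo bisimilarity, by finitely many
equations. We show that for Milner's CCS~\cite{Mi89} this number is one.
Throughout, CCS means the fragment without recursion, relabelling and
restriction, over a finite set of actions. We first review where the question
comes from.

Hennessy and Milner~\cite{HM85} axiomatized bisimilarity over CCS by means of the
expansion law, a schema with infinitely many instances. Bergstra and
Klop~\cite{BK84} replaced that schema by finitely many equations, at the price of
two new operators: the left merge $\lmerge$ and the communication merge
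$\cmerge$. Their axioms were later extended to a finite system that is complete
for open terms as well~\cite{AFIL09}. Moller~\cite{Mo89,Mo90} proved that no
finite axiomatization exists without auxiliary operators. Between these results
lies the following question~\cite[Problem~8]{Ac03}, which is problem~(P)
of~\cite{ACFIL22}.
\begin{quote}
Is there a \emph{single binary} operator whose addition to CCS makes bisimilarity
finitely axiomatizable?
\end{quote}
(One ternary operator can encode both operators of Bergstra and Klop, which is
why the arity is restricted.)

The obvious candidate was Hennessy's merge~\cite{He88}, which combines the left
and communication merges into one operator $f$ satisfying
\begin{equation}\label{Eqn:half}
x\pl y\approx f(x,y)+f(y,x)\enspace .
\end{equation}
Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik showed that it gives a finite
axiomatization of split-2 bisimilarity~\cite{AFIL05s}, but not of
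bisimilarity~\cite{AFIL05}, and in the latter paper they conjectured that the
answer to the question is negative. Together with Castiglioni, they went on to
publish a negative answer under three assumptions~\cite{ACFIL22} (see also the
survey~\cite{AACIL21}): the rules for $f$ are in de Simone format,
equation~(\ref{Eqn:half}) holds, and the target of each rule is a variable or a
single operator applied to variables. The general question was left open.

We prove that the answer is positive. Define the \emph{skew merge} $\ltimes$ by
the following rules, where $\alpha$ ranges over the visible actions:
\[
\frac{x\mv{\alpha}x'}{x\ltimes y\mv{\alpha}x'\pl y}\qquad
\frac{y\mv{\tau}y'}{x\ltimes y\mv{\tau}x\pl y'}\qquad
\frac{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{x\ltimes y\mv{\tau}x'\pl y'}
\enspace .
\]
It differs from Hennessy's merge only in that initial $\tau$-steps are taken from
the right argument instead of the left one. As a result, $x\ltimes\nil$ keeps just
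the visible initial steps of $x$, and $\nil\ltimes x$ keeps just the silent ones.
With these two filters the operator can be taken apart:
\begin{align*}
x\lmerge y&\approx\bigl((x\ltimes y)\ltimes\nil\bigr)
   +\bigl(\nil\ltimes(y\ltimes(\nil\ltimes x))\bigr)\enspace ,\\
x\cmerge y&\approx\nil\ltimes(x\ltimes(y\ltimes\nil))\enspace .
\end{align*}
Starting from this observation, we obtain three results.
\begin{enumerate}
\item Bisimilarity over CCS with the skew merge has a finite axiomatization that
is complete for open terms (Theorem~\ref{Thm:main}).
\item Among all de Simone operators satisfying~(\ref{Eqn:half}), those that give a
finite axiomatization are characterized by a simple condition on their rules. The
condition is the same for closed and for open terms
(Theorem~\ref{Thm:classification}).
\item Auxiliary binary operators can be avoided altogether. Two unary de Simone
operators give a finite axiomatization for open terms, and one unary GSOS operator
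gives one for closed terms (Theorem~\ref{Thm:unary}).
\end{enumerate}

The skew merge meets all three assumptions of~\cite{ACFIL22}, so the main theorem
of that paper is false as stated. Checking this takes only
Lemma~\ref{Lem:derived} and Propositions~\ref{Prop:sound} and~\ref{Prop:ground}.
Our second result is the corrected statement, and it dispenses with the assumption
on targets. Over the actions $a,\bar a,\tau$ there are, up to bisimilarity, $81$
de Simone operators satisfying~(\ref{Eqn:half}). Exactly $14$ of them give a
finite axiomatization. Our proof for the other $67$ is independent
of~\cite{ACFIL22}, and has the negative results of~\cite{Mo89,AFIL05} for CCS as
special cases.

Several of our tools are borrowed. Operators that filter initial steps were used
by Aceto, Bloom and Vaandrager~\cite{ABV94}, and most of our axioms adapt those
of~\cite{BK84,AFIL09}. The symbolic transitions of Sect.~\ref{Sect:ax} are a
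version of de Simone's transitions under formal hypotheses~\cite{dS85,Re00}; a
related semantics of open terms appears in~\cite{ACIL22}. Separating open terms by
substituting prime processes of large branching degree is the method
of~\cite{AFIL09}. The negative results follow Moller's strategy of finding a
property that equational proofs preserve, though with different properties.

\medskip

Sect.~\ref{Sect:lang} introduces the languages. The axiomatization is given in
Sect.~\ref{Sect:ax}, the classification in Sect.~\ref{Sect:neg}, and the results
on unary operators in Sect.~\ref{Sect:unary}. The results from the literature on
which our theorems depend are collected in Facts~\ref{Fact:basic}
and~\ref{Fact:ud}.

\section{The language $\FCCS$}\label{Sect:lang}

Fix a finite non-empty set $\Lambda$ of names. The set of \emph{visible actions}
is $V=\Lambda\cup\bar\Lambda$, with $\bar{\bar\alpha}=\alpha\neq\bar\alpha$, and
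the set of \emph{actions} is $A=V\cup\{\tau\}$. We let $\alpha,\beta$ range over
$V$ and $\mu,\nu$ over $A$. For $B\subseteq V$, put
$\bar B=\{\bar\alpha\mid\alpha\in B\}$. The terms of $\FCCS$ are
\[
t::=x\ \mid\ \nil\ \mid\ \mu t\ \mid\ t+t\ \mid\ t\pl t\ \mid\ f(t,t)\enspace ,
\]
where $x$ ranges over an infinite set of variables. Prefixing binds most strongly
and $+$ most weakly; an empty sum is $\nil$. Closed terms are called
\emph{processes}, and are denoted by $p,q,r$. A \emph{tree} is a process built
from $\nil$, prefixing and $+$.

\begin{defi}
Let $L,R\subseteq A$ and $S\subseteq V$. The \emph{partial merge of type
$(L,R,S)$} is the binary operator $g$ with the rules in the second row of
Table~\ref{tab:sos}. We call them its \emph{left}, \emph{right} and
\emph{synchronization} rules.
\end{defi}

\begin{table}[ht]
\caption{SOS rules, for a partial merge $g$ of type $(L,R,S)$}\label{tab:sos}
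\[
\frac{}{\mu x\mv{\mu}x}\qquad
\frac{x\mv{\mu}x'}{x+y\mv{\mu}x'}\qquad
\frac{y\mv{\mu}y'}{x+y\mv{\mu}y'}
\]
\[
\frac{x\mv{\mu}x'}{g(x,y)\mv{\mu}x'\pl y}\ (\mu\in L)\qquad
\frac{y\mv{\mu}y'}{g(x,y)\mv{\mu}x\pl y'}\ (\mu\in R)\qquad
\frac{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{g(x,y)\mv{\tau}x'\pl y'}\ (\alpha\in S)
\]
\end{table}

Parallel composition is itself the partial merge of type $(A,A,V)$. The left merge
has type $(A,\emptyset,\emptyset)$, the communication merge
$(\emptyset,\emptyset,V)$, Hennessy's merge $(A,\emptyset,V)$, and the skew merge
$(V,\{\tau\},V)$. Unless stated otherwise, $f$ is a partial merge and $(L,R,S)$ is
its type.

\emph{Bisimilarity}, written $\bis$, is the largest symmetric relation on
processes such that $p\bis q$ and $p\mv{\mu}p'$ imply $q\mv{\mu}q'$ for some
$q'\bis p'$. If $p\mv{\mu}p'$, then $p'$ is a \emph{derivative} of $p$. The length
of a longest transition sequence from $p$ is $\depth(p)$; it is invariant under
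bisimilarity.

An equation $t\approx u$ is \emph{sound}, written $t\bis u$, if
$\sigma(t)\bis\sigma(u)$ for every closed substitution $\sigma$. A set of sound
equations is \emph{ground-complete} if it proves, in equational logic, all sound
equations between processes. It is \emph{complete} if it proves all sound
equations.

\begin{fact}\label{Fact:basic}
Bisimilarity is a congruence for all operators given by de Simone rules, or more
generally by GSOS rules~\cite{dS85,BIM95}. Axioms A1--A4 in Table~\ref{tab:ax}
prove every sound equation between trees~\cite{HM85}.
\end{fact}

Every process has finite depth, and is therefore bisimilar to a tree. Hence the
next fact does not depend on which auxiliary operators are present. We say that
$q$ \emph{divides} $p$ if $p\bis q\pl r$ for some $r$. A process $p$ is
\emph{prime} if it is not bisimilar to $\nil$, and $p\bis q\pl r$ implies
$q\bis\nil$ or $r\bis\nil$.

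\begin{fact}[{\cite{Mo89,MM93,LO05}; see \cite[Sect.~2]{AFIL09}}]\label{Fact:ud}
Modulo bisimilarity, the processes form a commutative monoid under $\pl$ with unit
$\nil$, and $\depth(p\pl q)=\depth(p)+\depth(q)$. Each element of this monoid is
the product of a unique finite multiset of primes.
\end{fact}

Let $\mu^0=\nil$, $\mu^{i+1}=\mu\mu^i$ and $\mu^{\le n}=\mu^1+\dots+\mu^n$. The
process $\mu^{\le n}$ has depth $n$, and has the $n$ pairwise non-bisimilar
derivatives $\mu^0,\dots,\mu^{n-1}$. For $n\ge1$ it is prime. Indeed, if
$\mu^{\le n}\bis q\pl r$, then $q$ and $r$ can only perform $\mu$, so they cannot
synchronize. The transition to $\nil$ thus leaves one of them idle, and that one
is bisimilar to $\nil$.

\begin{defi}\label{Def:sep}
A partial merge of type $(L,R,S)$ is a \emph{half merge} if $L\cup R=A$ and
$S\cup\bar S=V$. Put
\[
C=\{\alpha\in S\mid\bar\alpha\in L\}\enspace .
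\]
A half merge is \emph{separating} if $\tau\in R$, $L\cap R=\emptyset$ and
$C\cup\bar C=V$.
\end{defi}

Every half merge satisfies~(\ref{Eqn:half}), and the skew merge is separating.
Exchanging the arguments of $f$ gives its \emph{mirror image}, of type
$(R,L,\bar S)$. This has no effect on finite axiomatizability.

\section{An Axiomatization of Bisimilarity over $\FCCS$}\label{Sect:ax}

In this section $f$ is a separating half merge. Put
\[
K=\{\alpha\in R\cap V\mid\bar\alpha\in S\}\enspace .
\]
If $\alpha\in R\cap V$, then $\bar\alpha\notin C$, so $\alpha\in C$ and
$\bar\alpha\in L$. Using this and Definition~\ref{Def:sep}, we have
\begin{equation}\label{Eqn:sets}
\emptyset\ne L\subseteq V,\qquad K\subseteq C\cap R,\qquad \bar K\subseteq L,
\qquad S=C\cup\bar K\enspace .
\end{equation}
We shall use the following abbreviations for $\FCCS$ terms:
\begin{align*}
\lambda(x)&=f(x,\nil)\,, & x\lm y&=\lambda(f(x,y))+\rho(f(y,\rho(x)))\,,\\
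\rho(x)&=f(\nil,x)\,, & x\cm y&=\rho(f(x,\lambda(y)))\,.
\end{align*}

\begin{lem}\label{Lem:derived}
Up to the monoid laws for $\pl$ in the targets of transitions, $\lambda(p)$ and
$\rho(p)$ have exactly those transitions of $p$ whose labels are in $L$ and in
$R$, respectively. In the same sense, $\lm$ and $\cm$ behave as the partial merges
of types $(A,\emptyset,K)$ and $(\emptyset,\emptyset,C)$.
\end{lem}

\begin{proof}
The first claim holds because $\nil$ has no transitions. Since
$L\cap R=\emptyset$ and $\tau\in R$, it follows that $\lambda(f(p,q))$ retains the
transitions of $f(p,q)$ obtained by a left rule, and $\rho(f(p,q))$ retains those
obtained by a right or a synchronization rule.

Thus the first summand of $p\lm q$ contributes the steps of $p$ with labels in
$L$. The second contributes the steps of $p$ with labels in $R$, and the
synchronizations in which $p$ performs some $\alpha\in R$ with $\bar\alpha\in S$,
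that is, some $\alpha\in K$. In $p\cm q$ no right rule applies to
$f(p,\lambda(q))$, because $\lambda(q)$ has no label in $R$. What remains are the
synchronizations in which $p$ performs some $\alpha\in S$ with $\bar\alpha\in L$.
\end{proof}

For the skew merge we have $K=\emptyset$ and $C=V$, so that $\lm$ and $\cm$ are
the left merge and the communication merge.

A \emph{guard} is a term of the form $\lambda(x)$, $\rho(x)$ or $\mu\nil$, with
$x$ a variable. A \emph{communication term} is a term $b\cm b'$, where $b$ and
$b'$ are guards that are not both closed. The axiom system $\E$ consists of the
equations in Table~\ref{tab:ax} and the \emph{covering laws}. These are the sound
equations of the form
\begin{equation}\tag{COV}
c\lm z+s_1+\dots+s_k\approx s_1+\dots+s_k\qquad(0\le k\le|V|)\enspace ,
\end{equation}
where $c$ is a communication term and each $s_i$ has one of the forms
\[
c'\lm z\,,\qquad \rho(x)\lm(\beta z+w)\,,\qquad \rho(x)\lm(\lambda(y)\lm z+w)
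\enspace .
\]
The communication term $c'$, the action $\beta$ and the variables $x,y,w$ may
depend on $i$. The covering laws have bounded size, so up to renaming of variables
there are finitely many. Hence $\E$ is finite. For the skew merge, two short
equations can take their place (Remark~\ref{Rem:skew}). We stress that all axioms
are equations over $\FCCS$, since $\lambda$, $\rho$, $\lm$ and $\cm$ are only
abbreviations.

\begin{table}[ht]
\caption{The axioms of $\E$ other than COV. Here
$\varphi,\psi\in\{\lambda,\rho\}$, $A_\lambda=L$ and $A_\rho=R$. The expression
$[P]\,t$ stands for $t$ if $P$ holds, and for $\nil$ otherwise.}\label{tab:ax}
\[
\begin{array}{|lrcl|}
\hline
\mathrm{A1}& x+y&\approx&y+x\\
\mathrm{A2}& (x+y)+z&\approx&x+(y+z)\\
\mathrm{A3}& x+x&\approx&x\\
\mathrm{A4}& x+\nil&\approx&x\\
\mathrm{F1}& \varphi(\nil)&\approx&\nil\\
\mathrm{F2}& \varphi(x+y)&\approx&\varphi(x)+\varphi(y)\\
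\mathrm{F3}& \varphi(\mu x)&\approx&[\mu\in A_\varphi]\,\mu x\\
\mathrm{L1}& \nil\lm x&\approx&\nil\\
\mathrm{L2}& (x+y)\lm z&\approx&x\lm z+y\lm z\\
\mathrm{L3}& \mu x\lm y&\approx&\mu(x\pl y)+[\mu\in K]\,(\mu x\cm y)\\
\mathrm{C1}& \nil\cm x&\approx&x\cm\nil\ \approx\ \nil\\
\mathrm{C2}& (x+y)\cm z&\approx&x\cm z+y\cm z\\
\mathrm{C3}& z\cm(x+y)&\approx&z\cm x+z\cm y\\
\mathrm{C4}& \mu x\cm\nu y&\approx&[\mu\in C\text{ and }\nu=\bar\mu]\,\tau(x\pl y)\\
\mathrm{M1}& f(x,y)&\approx&\lambda(x)\lm y+\rho(y)\lm x+x\cm y\\
\mathrm{M2}& x\pl y&\approx&f(x,y)+f(y,x)\\
\hline
\mathrm{O1}& x&\approx&\lambda(x)\lm\nil+\rho(x)\lm\nil\\
\mathrm{O2}& \varphi(\psi(x)\lm y)&\approx&[\varphi=\psi]\,(\psi(x)\lm y)\\
\mathrm{O3}& \varphi((x\cm y)\lm z)&\approx&[\varphi=\rho]\,((x\cm y)\lm z)\\
\mathrm{O4}& (x\lm y)\lm z&\approx&x\lm(y\pl z)\\
\mathrm{O5}& (x\lm z)\cm y&\approx&x\cm(y\lm z)\ \approx\ (x\cm y)\lm z\\
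\mathrm{O6}& \mu z\cm y&\approx&(\mu\nil\cm y)\lm z\\
\mathrm{O7}& x\cm\mu z&\approx&(x\cm\mu\nil)\lm z\\
\mathrm{O8}& (x\cm y)\cm z&\approx&z\cm(x\cm y)\ \approx\ \nil\\
\hline
\end{array}
\]
\end{table}

\begin{thm}\label{Thm:main}
Let $f$ be the skew merge, or any other separating half merge. For all $\FCCS$
terms $t,u$, open or closed, $t\bis u$ if, and only if, $\E\vdash t\approx u$.
\end{thm}

We treat soundness first, then closed terms, and then open terms.

\begin{prop}[Soundness]\label{Prop:sound}
If $\E\vdash t\approx u$, then $t\bis u$.
\end{prop}

\begin{proof}
By Fact~\ref{Fact:basic} it is enough to consider the axioms, and the covering
laws are sound by definition. For the others, we check with
Lemma~\ref{Lem:derived} that the two sides of a closed instance have the same
transitions, up to the monoid laws in the targets. This is immediate for A1--A4,
F1--F3, L1, L2, C1--C4, M2, O1, O6 and O7.

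Axiom L3 holds because $K\subseteq C$. In M1, the first summand gives the left
rules of $f$, and no synchronization, as $K\cap L=\emptyset$. The second gives the
right rules and the synchronizations in which $x$ performs an action in $\bar K$.
The third gives those in which $x$ performs an action in $C$, and
$S=C\cup\bar K$.

For O2, all labels of $\lambda(x)\lm y$ are in $L$, and all labels of
$\rho(x)\lm y$ are in $R$. For O3, O5 and O8, note that $x\cm y$ has only
$\tau$-transitions, and that the visible transitions of $x\lm z$ are steps of $x$
alone. Finally, on either side of O4, $x$ either moves alone or performs an action
in $K$ in synchronization with $y$ or $z$.
\end{proof}

\begin{prop}[Ground completeness]\label{Prop:ground}
The axioms in the upper part of Table~\ref{tab:ax} are ground-complete.
\end{prop}

\begin{proof}
Call a process \emph{reducible} if these axioms prove it equal to a tree. By
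Fact~\ref{Fact:basic} and soundness, it suffices to show that all processes are
reducible. By structural induction, we need only treat $f(p,q)$ and $p\pl q$ for
trees $p,q$. Note that F1--F3 reduce $\lambda(p)$ and $\rho(p)$ to trees of depth
at most $\depth(p)$.

We show by induction on $d$ that $p\cm q$, $p\lm q$, $f(p,q)$ and $p\pl q$ are
reducible for all trees with $\depth(p)+\depth(q)\le d$, taking the four operators
in this order. By C1--C4, $p\cm q$ equals a sum of terms $\tau(p'\pl q')$, with
$p',q'$ derivatives of $p,q$, and the induction hypothesis applies to $p'\pl q'$.
By L1--L3, $p\lm q$ equals a sum of terms $\mu(p'\pl q)$ and $\mu p'\cm q$, with
$\mu p'$ a summand of $p$. These are reducible by the induction hypothesis and by
the case of $\cm$, respectively. Now M1 deals with $f(p,q)$, and M2 with $p\pl q$.
\end{proof}

This already answers the question in the introduction.

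\begin{rem}
Moller's argument, and its adaptation to Hennessy's merge, show that proofs
preserve the property of having a summand bisimilar to a certain process. They
rely on removing $\nil$ arguments of merges from proofs. For the skew merge such
arguments cannot be removed, as $x\ltimes\nil$ is equivalent neither to $x$ nor to
$\nil$. Moreover, the sound equation $x\approx x\ltimes\nil+\nil\ltimes x$ splits
any summand having both visible and silent initial steps into two summands,
neither of them bisimilar to the original.
\end{rem}

For open terms we need normal forms. From now on, A1--A4 are used without mention.

\begin{defi}
A term is \emph{simple} if it has one of the forms $\mu t$, $\lambda(x)\lm t$,
$\rho(x)\lm t$ or $c\lm t$, where $t$ is any term, $x$ is a variable and $c$ is a
communication term. A \emph{normal form} is a finite sum of simple terms.
\end{defi}

\begin{prop}[Normalization]\label{Prop:nf}
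$\E$ proves every term equal to a normal form.
\end{prop}

\begin{proof}
The set of terms that are provably equal to a normal form contains $\nil$, all
terms $\mu t$ and, by O1, all variables. It is closed under $+$. By F1--F3, O2 and
O3, it is closed under $\lambda$ and $\rho$.

For closure under $\cm$, by C1--C3 it suffices to consider $s\cm s'$ with $s,s'$
simple. If one of them has the form $c\lm t$, then $s\cm s'\approx\nil$ by O5, O8
and L1. If both are prefixed terms, then C4 applies. Otherwise, O5--O7 give
$s\cm s'\approx(c\lm t')\lm t$ for a communication term $c$, and O4 turns this
into a simple term.

For closure under $\lm$, by L1 and L2 it suffices to consider $s\lm u$ with $s$
simple and $u$ a normal form. If $s$ is a prefixed term, we use L3 and closure
under $\cm$. Otherwise we use O4. Closure under $f$ and $\pl$ now follows from M1
and M2.
\end{proof}

To compare normal forms, we give transitions to open terms. A \emph{demand} is a
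finite multiset of expressions $x^\mu$, each of which stands for a $\mu$-step of
the process substituted for $x$. A \emph{symbolic transition} $t\sv{\mu}{m}t'$
carries a label $\mu$ and a demand $m$. Symbolic transitions are generated by the
axioms
\[
x\sv{\mu}{\{x^\mu\}}\nil\qquad\text{and}\qquad\mu t\sv{\mu}{\emptyset}t
\]
and by the rules for $+$, $\pl$ and $f$ in Table~\ref{tab:sos}, where the demand
of the conclusion is the multiset sum $\uplus$ of the demands of the premises.

A term has finitely many symbolic transitions, and each of them decreases the
total number of occurrences of variables and prefixes. We may therefore define the
\emph{height} of a term as the length of a longest sequence of symbolic
transitions from it.

\begin{lem}\label{Lem:instance}
Let $\sigma$ be a closed substitution. Then $\sigma(t)$ has a $\mu$-transition to
a process bisimilar to $r$ if, and only if, there are a symbolic transition
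$t\sv{\mu}{m}t'$, with $m=\{x_1^{\mu_1},\dots,x_k^{\mu_k}\}$ and $k\ge0$, and
transitions $\sigma(x_i)\mv{\mu_i}p_i$ such that
$r\bis p_1\pl\cdots\pl p_k\pl\sigma(t')$.
\end{lem}

\begin{proof}
By induction on $t$. The claim is immediate for $\nil$, variables and prefixed
terms. For the other operators, ordinary and symbolic transitions are derived by
the same rules. The target of each rule is a variable or a parallel composition of
variables, so the monoid laws let us move the factors $p_i$ to the front.
\end{proof}

In particular, $t+u\bis u$ holds if for each $t\sv{\mu}{m}t'$ there is a symbolic
transition $u\sv{\mu}{m}u'$ with $t'\bis u'$. Both our completeness proofs for
open terms and our negative results rest on the following converse.

\begin{thm}\label{Thm:match}
If $t\bis u$ and $t\sv{\mu}{m}t'$, then $u\sv{\mu}{m}u'$ for some $u'$ with
$t'\bis u'$. In particular, $t$ and $u$ have the same height.
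\end{thm}

We prove this at the end of the section, after deriving completeness from it.

\begin{thm}[Completeness]\label{Thm:complete}
If $t\bis u$, then $\E\vdash t\approx u$.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{Lem:derived} applies equally to symbolic transitions. So,
up to $\bis$ in the targets, the symbolic transitions of simple terms are as
follows.
\begin{itemize}
\item $\mu v$ has one, with label $\mu$, empty demand and target $v$.
\item $\varphi(x)\lm v$, for $\varphi\in\{\lambda,\rho\}$, has one with label
$\mu$, demand $\{x^\mu\}$ and target $v$ for each $\mu\in A_\varphi$. In addition,
\begin{equation}\label{Eqn:extra}
\rho(x)\lm v\sv{\tau}{\{x^\alpha\}\uplus m'}v'
\quad\text{whenever $\alpha\in K$ and }v\sv{\bar\alpha}{m'}v'\enspace .
\end{equation}
\item $c\lm v$ has at most $|V|$. Each has label $\tau$ and target $v$. Their
demands are non-empty, mention only visible actions, and do not depend on $v$.
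\end{itemize}

We use induction on the common height of $t$ and $u$. By
Proposition~\ref{Prop:nf}, soundness and Theorem~\ref{Thm:match}, we may assume
that both are normal forms. We show that $\E\vdash u\approx u+s$ for each summand
$s$ of $t$. This gives $u\approx u+t$, and the theorem follows by symmetry.
\begin{itemize}
\item \textsc{Case $s=\mu t'$.} By Theorem~\ref{Thm:match}, $u$ matches the
symbolic transition of $s$. Its demand is empty, so the match comes from a summand
$\mu u'$ with $t'\bis u'$. The induction hypothesis gives
$\E\vdash s\approx\mu u'$.

\item \textsc{Case $s=\varphi(x)\lm t'$.} Choose $\mu\in L$ if $\varphi=\lambda$,
and $\mu=\tau$ if $\varphi=\rho$. By the list above, the symbolic transition of
$s$ with label $\mu$ and demand $\{x^\mu\}$ can only be matched by a summand
$\varphi(x)\lm u'$ with $t'\bis u'$. Again the induction hypothesis applies.

\item \textsc{Case $s=c\lm t'$.} Let $m_1,\dots,m_k$ be the demands of the
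symbolic transitions of $s$, so that $0\le k\le|V|$. For each $i$, some summand
$u_i$ of $u$ has a symbolic transition with label $\tau$, demand $m_i$ and a
target bisimilar to $t'$.

One possibility is that $u_i=c'\lm u'$ with $u'\bis t'$. The only other is that
$u_i=\rho(x)\lm v$ and the transition is as in~(\ref{Eqn:extra}). In that case,
replace $v$ by a normal form. By Theorem~\ref{Thm:match}, this still has a
symbolic transition with label $\bar\alpha$, demand $m'$ and a target bisimilar to
$t'$. Since $\bar\alpha\in L$ by~(\ref{Eqn:sets}), that transition comes from a
summand $\bar\alpha u'$ or $\lambda(y)\lm u'$ with $u'\bis t'$.

In all cases the induction hypothesis allows us to replace $u'$ by $t'$. So $u_i$
is provably equal to a term of one of the forms
\[
c'\lm t'\,,\qquad\rho(x)\lm(\bar\alpha t'+v_i)\,,\qquad
\rho(x)\lm(\lambda(y)\lm t'+v_i)\enspace .
\]
Let $s_i$ be obtained from this term by putting fresh variables $z$ and $w_i$ in
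place of the displayed $t'$ and $v_i$. Then $s_i$ has a symbolic transition with
label $\tau$, demand $m_i$ and a target bisimilar to $z$. By
Lemma~\ref{Lem:instance}, the equation $c\lm z+\sum_is_i\approx\sum_is_i$ is
sound, and so it is a covering law. Substituting $t'$ for $z$ and $v_i$ for $w_i$,
we obtain $\E\vdash s+\sum_iu_i\approx\sum_iu_i$, and hence
$\E\vdash u\approx u+s$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{Rem:skew}
For the skew merge, the covering laws can be replaced by the sound equations
\[
x\cm y\approx y\cm x\qquad\text{and}\qquad\rho(x)\cm y\approx\nil\enspace .
\]
Only the last case of the proof changes. If $c$ has a guard $\rho(x)$ or
$\tau\nil$, then these equations, F3 and L1 prove $s\approx\nil$. Otherwise $s$
has a symbolic transition, and its demand determines $c$ up to the order of the
guards. As $K=\emptyset$, the matching summand of $u$ is $c\lm u'$, up to that
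order, with $u'\bis t'$. The induction hypothesis then applies.
\end{rem}

It remains to prove Theorem~\ref{Thm:match}. We choose a substitution under which
the demand of a transition can be read off from the prime decomposition of its
target.

\begin{proof}[Proof of Theorem~\ref{Thm:match}]
Let $T$ be the finite set of terms reachable from $t$ or $u$ by zero or more
symbolic transitions. Let $N$ exceed the number of symbolic transitions of each
term in $T$. For the variables $x$ of $t,u$ and the actions $\mu$, choose pairwise
distinct integers $n(x,\mu)\ge N$. The \emph{markers}
$P_{x,\mu}=\tau^{\le n(x,\mu)}$ are pairwise non-bisimilar primes. Put
\[
\sigma(x)=\sum_{\mu\in A}\mu P_{x,\mu}\enspace .
\]
For a demand $m$, let $P_m$ be the parallel composition of the markers $P_{x,\mu}$
with $x^\mu\in m$, counted with multiplicity. By Lemma~\ref{Lem:instance}, for
$v\in T$ the $\mu$-derivatives of $\sigma(v)$ are, up to bisimilarity, the
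processes $P_m\pl\sigma(v')$ with $v\sv{\mu}{m}v'$.

In particular, $\sigma(v)$ has fewer than $N$ derivatives up to bisimilarity. On
the other hand, a process $\tau^{\le n}\pl r$ has the derivatives $\tau^i\pl r$
($0\le i<n$), which have $n$ different depths. Therefore no marker divides
$\sigma(v)$, for any $v\in T$.

Now let $v,w\in T$ satisfy $\sigma(v)\bis\sigma(w)$, and let $v\sv{\mu}{m}v'$.
Then there is a symbolic transition $w\sv{\mu}{m'}w'$ such that
\[
P_m\pl\sigma(v')\bis P_{m'}\pl\sigma(w')\enspace .
\]
No marker divides $\sigma(v')$ or $\sigma(w')$, so unique decomposition
(Fact~\ref{Fact:ud}) gives $m=m'$ and $\sigma(v')\bis\sigma(w')$.

It follows that $\sigma(v)\bis\sigma(w)$ implies $v\bis w$, for all $v,w\in T$, by
induction on the sum of their heights. Indeed, by the previous paragraph and the
induction hypothesis, $v$ and $w$ match each other's symbolic transitions with
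bisimilar targets, and Lemma~\ref{Lem:instance} then gives $v\bis w$.

Finally, $t\bis u$ implies $\sigma(t)\bis\sigma(u)$. So $t\sv{\mu}{m}t'$ is
matched by some $u\sv{\mu}{m}u'$ with $\sigma(t')\bis\sigma(u')$, and hence with
$t'\bis u'$.
\end{proof}

This completes the proof of Theorem~\ref{Thm:main}.

\section{A Classification of the Auxiliary Operators}\label{Sect:neg}

We now show that the separating half merges and their mirror images are the only
solutions of their kind. Recall that a \emph{de Simone rule} for $f$ has a
conclusion $f(x,y)\mv{\nu}t$, at most one premise $x\mv{\mu}x'$, and at most one
premise $y\mv{\mu'}y'$. Its target $t$ is an $\FCCS$ term in which no variable
occurs twice. It may use $x'$ if there is a premise for $x$, and $x$ otherwise;
likewise for $y$.

\begin{thm}\label{Thm:classification}
Let $f$ be a binary operator given by de Simone rules, such that
$x\pl y\approx f(x,y)+f(y,x)$ is sound. Then $f$ coincides, up to bisimilarity,
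with a half merge, and the following are equivalent:
\begin{enumerate}
\item bisimilarity has a finite complete axiomatization over $\FCCS$;
\item bisimilarity has a finite ground-complete axiomatization over $\FCCS$;
\item this half merge, or its mirror image, is separating.
\end{enumerate}
\end{thm}

We begin with the first assertion. The rules for $f$ are analysed
in~\cite{ACFIL22} under the additional assumption on targets, which is conjectured
there to be unnecessary.

\begin{prop}\label{Prop:half}
If $f$ is as in Theorem~\ref{Thm:classification}, then there is a half merge $g$
such that $f(p,q)\bis g(p,q)$ for all processes $p,q$.
\end{prop}

\begin{proof}
Equation~(\ref{Eqn:half}) gives $\depth(f(p,q))\le\depth(p\pl q)$, so all
processes have finite depth, by structural induction. Consider a rule for $f$ with
label $\nu$. It has a premise, because $f(\nil,\nil)$ has no transitions. Given
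processes $p,q$, let $r$ be its target with $p$ substituted for $x$ or $x'$, and
$q$ for $y$ or $y'$. Choose $N>\depth(r)$.

Suppose that the only premise is $x\mv{\mu}x'$. Then $f(\mu\nil,\nil)$ can perform
$\nu$, so $\nu=\mu$. Let $p^*=\mu p+\tau^{N+1}$. As $f(p^*,q)\mv{\mu}r$, the
process $p^*\pl q$ has a $\mu$-transition to a process bisimilar to $r$. This has
depth less than $N$, so the transition uses the summand $\mu p$. It is not a
synchronization, since its label is $\mu$ itself. Thus $r\bis p\pl q$, and the
rule acts as the left rule for $\mu$. Symmetrically, a rule whose only premise
concerns $y$ acts as a right rule.

Suppose that there are two premises. Let $p^*$ be as before and
$q^*=\mu'q+\tau^{N+1}$. A transition from $p^*\pl q^*$ to a process of depth less
than $N$ must use both $\mu p$ and $\mu'q$. So $\mu$ is visible, $\mu'=\bar\mu$,
$\nu=\tau$ and $r\bis p\pl q$. The rule acts as the synchronization rule for
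$\mu$.

Hence $f$ agrees with a partial merge of some type $(L,R,S)$.
Applying~(\ref{Eqn:half}) to $\mu\nil\pl\nil$ and to
$\alpha\nil\pl\bar\alpha\nil$ gives $L\cup R=A$ and $S\cup\bar S=V$.
\end{proof}

The same equations are sound for $f$ and for $g$, so we may assume that $f$ is a
half merge. Theorem~\ref{Thm:main} shows that (3) implies (1), and (1) trivially
implies (2). Suppose then that (3) fails. Passing to the mirror image if
necessary, we have $\tau\in R$. Either $L\cap R\ne\emptyset$, or
$L\cap R=\emptyset$ and $C\cup\bar C\ne V$. We refute (2) in these two cases in
Propositions~\ref{Prop:overlap} and~\ref{Prop:sync}.

For the rest of the section, let $\F$ be a finite set of sound equations, closed
under symmetry. Let $n\geq1$ exceed the number of symbolic transitions of every
subterm of a term in $\F$. If $\F$ proves an equation between processes, then its
two sides are connected by a sequence of \emph{steps}
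\[
p=D[\sigma(t)]\quad\leadsto\quad p'=D[\sigma(u)]\enspace ,
\]
where $t\approx u$ is in $\F$, $\sigma$ is a closed substitution, and $D$ is a
closed context with one hole. All processes in such a sequence are bisimilar. In
each case we give a sound equation, and a property that only its left-hand side
has and that every step preserves.

An occurrence of a subterm is \emph{active} if it is not in the scope of a prefix.
Its \emph{siblings} are the other arguments of the operators $f$ and $\pl$ on the
path from it to the root; they are active too. Its \emph{cofactor} is the parallel
composition of its siblings, or $\nil$ if there are none.

The derivation of an ordinary or symbolic transition uses a synchronization rule
at most once, because $\tau$ cannot synchronize. So there are two kinds of
derivation of $t\sv{\mu}{m}t'$.
\begin{itemize}
\item[(D1)] No synchronization is used. The derivation follows the path from an
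active prefix or variable $x$ to the root, and $m$ is $\emptyset$ or $\{x^\mu\}$,
respectively.
\item[(D2)] One synchronization is used, say of $\alpha$ with $\bar\alpha$. Then
$\mu=\tau$, and $m$ mentions no actions other than $\alpha$ and $\bar\alpha$.
\end{itemize}

\begin{prop}\label{Prop:overlap}
Let $\mu\in L\cap R$ and $q=\mu^{\le n}$. Then $\F$ does not prove the sound
equation
\[
q\pl q\approx\sum_{i=0}^{n-1}\mu(\mu^i\pl q)\enspace .
\]
\end{prop}

\begin{proof}
Both $f$ and $\pl$ have the left and the right rule for $\mu$. So, if $s$ is
active in $p$ with cofactor $d$ and $s\mv{\mu}s'$, then $p$ has a $\mu$-derivative
bisimilar to $s'\pl d$. Likewise, by (D1) and (D2), the symbolic transitions of a
term with label $\mu$ and demand $\{x^\mu\}$ correspond to the active occurrences
of $x$, and their targets are the cofactors, up to $\bis$. Theorem~\ref{Thm:match}
therefore yields:
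\begin{itemize}
\item[(a)] If $t\bis u$ and $x$ has an active occurrence in $t$, then it has an
active occurrence in $u$ with a bisimilar cofactor.
\end{itemize}
We also need the following.
\begin{itemize}
\item[(b)] Let $p\bis q\pl q$, and let $s$ be active in $p$ with cofactor $d$. If
$q$ divides $s$, then $s\pl d\bis q\pl q$.
\end{itemize}
To see this, write $s\bis q\pl r$. Then $p$ has a derivative bisimilar to
$\mu^{n-1}\pl r\pl d$, so $\mu^{n-1}\pl r\pl d\bis\mu^i\pl q$ for some $i<n$. The
prime $q$ has depth $n$, so it does not divide $\mu^{n-1}$, and hence it divides
$r\pl d$. As $\depth(r\pl d)=i+1\le n$, we get $r\pl d\bis q$, which proves (b).

The property we track is that of \emph{having an active subterm bisimilar to $q$}.
The left-hand side has it. The right-hand side does not, as all its active
subterms have depth greater than $n$. Consider a step from $p=D[\sigma(t)]$ to
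$p'=D[\sigma(u)]$, where $p\bis q\pl q$ and $p$ has an active subterm $s\bis q$.

If $s$ does not lie within $\sigma(t)$, then the subterm at the same position in
$p'$ is active and bisimilar to $s$. Otherwise the hole of $D$ is active. If $s$
lies within $\sigma(x)$, for an occurrence of a variable $x$ in $t$, then this
occurrence is active, and (a) gives an active copy of $s$ in $p'$.

In the remaining case, $t$ has an active subterm $t_1$ with $\sigma(t_1)\bis q$.
Choose a minimal one. By (b), the cofactor of $\sigma(t_1)$ in $p$ is bisimilar to
$q$. Now $q$ has $n$ non-bisimilar derivatives, while $t_1$ has fewer than $n$
symbolic transitions. By Lemma~\ref{Lem:instance}, one of these has a non-empty
demand. So $t_1$ contains an active occurrence of a variable $x$.

Let $t_2$ be a sibling of this occurrence within $t_1$. The cofactor of
$\sigma(t_2)$ in $p$ is divisible by that of $\sigma(t_1)$, and hence by $q$. If
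$q$ divided $\sigma(t_2)$, then (b) would give $\sigma(t_2)\bis q$, contrary to
the minimality of $t_1$. Consequently, $q$ occurs exactly once in the prime
decomposition of the cofactor of this occurrence of $\sigma(x)$ in $p$.

By (a), the same is true of some active occurrence of $\sigma(x)$ in $p'$. So one
of its siblings $s'$ has $q$ exactly once in its prime decomposition. By (b),
applied to $p'$, the process $s'$ divides $q\pl q$. Hence $s'\bis q$, and $p'$ has
the property.
\end{proof}

In the second case, there is a pair of complementary actions neither of which is
in $C$. At least one of them is in $S$; call it $\bar\alpha$. Since
$\bar\alpha\notin C$ and $\alpha\notin C$, we have
\begin{equation}\label{Eqn:bad}
\bar\alpha\in S,\qquad\alpha\in R,\qquad\text{and}\qquad
\alpha\in S\text{ implies }\bar\alpha\in R\enspace .
\end{equation}

\begin{prop}\label{Prop:sync}
Assume that $\tau\in R$, $L\cap R=\emptyset$ and (\ref{Eqn:bad}) holds. Let
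$q=\bar\alpha^{\le n}$. Then $\F$ does not prove the sound equation
\[
f(\nil,f(q,\alpha\nil))\approx\alpha q+\sum_{i=0}^{n-1}\tau\bar\alpha^i\enspace .
\]
\end{prop}

\begin{proof}
The equation is sound, because the outer $f$ discards the transitions of
$f(q,\alpha\nil)$ obtained by a left rule and retains the others. Let $r$ be its
right-hand side. A \emph{handshake} of a process is a derivation of one of its
transitions that uses a synchronization of $\alpha$ with $\bar\alpha$, in either
order. The property we track is that of \emph{having a handshake}. The left-hand
side has one and $r$ does not.

Let $p\bis r$ have a handshake. The synchronization takes place at an active
subterm with head operator $g\in\{f,\pl\}$. Let $p_\alpha$ and $p_{\bar\alpha}$ be
the arguments of $g$ that perform $\alpha$ and $\bar\alpha$, respectively. We
claim that
\begin{equation}\label{Eqn:big}
p_{\bar\alpha}\bis q\enspace .
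\end{equation}
As $\tau\notin L$, the path from this subterm to the root passes only through $+$,
$\pl$ and right arguments of $f$. So every transition of the subterm with a label
in $R$ induces a transition of $p$. Suppose that $g=f$ and $p_\alpha$ is the left
argument. Then $\alpha\in S$, so $\bar\alpha\in R$, and the $\bar\alpha$-step of
the right argument induces an $\bar\alpha$-transition of $p$. But $r$ has no such
transition. Hence $g$ is $\pl$, or $p_\alpha$ is the right argument of $f$. Either
way, as $\alpha\in R$, the $\alpha$-step of $p_\alpha$ induces an
$\alpha$-transition of $p$, whose target is divisible by $p_{\bar\alpha}$. This
target is bisimilar to the prime $q$, and $p_{\bar\alpha}$ has a transition. This
proves~(\ref{Eqn:big}).

Now consider a step from $p=D[\sigma(t)]$ to $p'=D[\sigma(u)]$. If the occurrence
of $g$ belongs to $D$, then its arguments in $p'$ are bisimilar to those in $p$,
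and its path to the root is unchanged. So $p'$ has a handshake. Otherwise, $D$
passes $\tau$-transitions from its hole to its root, and it suffices to find a
handshake of $\sigma(u)$. There are two cases.
\begin{itemize}
\item \textsc{$g$ lies within $\sigma(x)$, for an occurrence of $x$ in $t$.} Then
$\sigma(x)$ has a handshake, and $t$ has a symbolic transition with label $\tau$
and demand $\{x^\tau\}$. By Theorem~\ref{Thm:match}, so does $u$. Its derivation
is of kind (D1). Putting the handshake of $\sigma(x)$ in place of the axiom for
$x$ gives a handshake of $\sigma(u)$.

\item \textsc{$g$ is an operator of $t$.} Let $t_\alpha$ and $t_{\bar\alpha}$ be
its arguments in $t$. By~(\ref{Eqn:big}), $\sigma(t_{\bar\alpha})$ has $n$
non-bisimilar $\bar\alpha$-derivatives. By Lemma~\ref{Lem:instance} and the choice
of $n$, one of them arises from a symbolic transition with a non-empty demand. By
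(D1), this demand is $\{x^{\bar\alpha}\}$ for some $x$, and $\sigma(x)$ can
perform $\bar\alpha$. Similarly, $t_\alpha$ has a symbolic transition with label
$\alpha$ and demand $m$, where either $m=\emptyset$, or $m=\{y^\alpha\}$ and
$\sigma(y)$ can perform $\alpha$.

So $t$ has a symbolic transition with label $\tau$ and demand
$\{x^{\bar\alpha}\}\uplus m$. By Theorem~\ref{Thm:match}, so does $u$. The
derivation for $u$ must be of kind (D2), with a synchronization of $\alpha$ and
$\bar\alpha$. Replacing its axioms for variables by the corresponding transitions
of $\sigma(x)$ and $\sigma(y)$ gives a handshake of $\sigma(u)$.\qedhere
\end{itemize}
\end{proof}

Since $\F$ was arbitrary, Theorem~\ref{Thm:classification} follows.

\begin{rem}
With $k$ names there are $3\cdot27^k$ half merges. In a separating one, each name
$a$ allows seven choices: three if $a,\bar a\in L$, two if only $a\in L$, and two
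if only $\bar a\in L$. So exactly $2\cdot7^k$ half merges give a finite
axiomatization. Taking $f$ to be $\pl$ in Proposition~\ref{Prop:overlap} gives
Moller's theorem for CCS. Taking the mirror image of Hennessy's merge in
Proposition~\ref{Prop:sync} gives the main result of~\cite{AFIL05}.
\end{rem}

\section{Axiomatizations with Unary Auxiliary Operators}\label{Sect:unary}

The skew merge works because it provides unary filters. We now show that suitable
unary operators are enough by themselves. Fix a name $a$ and a permutation $\pi$
of $A$ consisting of a single cycle. The de Simone operators $\theta$ and $\gamma$
have the rules
\[
\frac{x\mv{\tau}x'}{\theta(x)\mv{\tau}x'}\qquad\qquad
\frac{x\mv{\mu}x'}{\gamma(x)\mv{\pi(\mu)}x'}\enspace .
\]
The GSOS operator $\kappa$ acts as $\theta$ if its argument can perform both $a$
and $\bar a$, and as $\gamma$ otherwise:
\[
\frac{x\mv{\tau}x'\quad x\mv{a}y\quad x\mv{\bar a}z}{\kappa(x)\mv{\tau}x'}
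\qquad\qquad
\frac{x\mv{\mu}x'\quad x\stackrel{\beta}{\nrightarrow}}{\kappa(x)\mv{\pi(\mu)}x'}
\ \ (\beta\in\{a,\bar a\})\enspace .
\]

\begin{thm}\label{Thm:unary}
Bisimilarity has
\begin{enumerate}
\item a finite complete axiomatization over CCS with $\theta$ and $\gamma$, and
\item a finite ground-complete axiomatization over CCS with $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
\textsc{Statement 1.} For $\mu\in A$, let $i,j\ge0$ be least with
$\pi^i(\mu)=\tau$ and $\pi^j(\tau)=\mu$. We abbreviate
\[
\Get_\mu(x)=\theta(\gamma^i(x)),\qquad\Put_\mu(x)=\gamma^j(\theta(x)),\qquad
x\otimes y=\theta(\Put_a(x)\pl\Put_{\bar a}(y))\enspace .
\]
The transitions of these terms are exactly the following:
\[
\begin{array}{ll}
\Get_\mu(p)\mv{\tau}p' &\text{if }p\mv{\mu}p',\\
\Put_\mu(p)\mv{\mu}p' &\text{if }p\mv{\tau}p',\\
p\otimes q\mv{\tau}p'\pl q' &\text{if }p\mv{\tau}p'\text{ and }q\mv{\tau}q'.
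\end{array}
\]
The point is that a step of $p$ next to an idle $q$ can be produced as a
synchronization with $\tau q$. The following equations are sound, by inspection of
the transitions of their two sides:
\[
\begin{array}{ll}
\mathrm{U1}& x\approx\sum_\mu\Put_\mu(\Get_\mu(x)\otimes\tau\nil)\\[2pt]
\mathrm{U2}& \Put_\mu(\tau x)\approx\mu x\\[2pt]
\mathrm{U3}& \tau x\otimes\tau y\approx\tau(x\pl y)\\[2pt]
\mathrm{U4}& x\otimes y\approx y\otimes x,\quad
 (x\otimes y)\otimes z\approx x\otimes(y\otimes z),\quad
 \theta(x)\otimes y\approx x\otimes y\\[2pt]
\mathrm{U5}& \gamma(\Put_\mu(x))\approx\Put_{\pi(\mu)}(x),\quad
 \theta(\Put_\mu(x))\approx[\mu=\tau]\,\Put_\tau(x)\\[2pt]
\mathrm{U6}& x\pl y\approx\sum_\mu\Put_\mu(\Get_\mu(x)\otimes\tau y)
 +\sum_\mu\Put_\mu(\Get_\mu(y)\otimes\tau x)\\[2pt]
&\qquad\qquad{}+\sum_\alpha\Put_\tau(\Get_\alpha(x)\otimes\Get_{\bar\alpha}(y))
\enspace .
\end{array}
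\]
Our axioms are these, A1--A4, and the sound equations saying that $\theta$,
$\gamma$ and $\otimes$ preserve $\nil$ and $+$ in each argument.

A \emph{monomial} is a term $\Put_\mu(w)$ with
\[
w=\Get_{\mu_1}(x_1)\otimes\dots\otimes\Get_{\mu_k}(x_k)\otimes\tau v
\qquad(k\ge0)\enspace ,
\]
where $v$ is any term. Every term is provably a sum of monomials, by structural
induction. For variables we use U1, for prefixing U2, and for $\theta$ and
$\gamma$ we use U5. For $\pl$, note that U5 proves
$\Get_\nu(\Put_\mu(w))\approx[\nu=\mu]\,\theta(w)$. So, after applying U6 and
distributing over sums, U3 and U4 turn each remaining summand into a monomial.

Extend symbolic transitions to $\theta$ and $\gamma$ by their rules above, leaving
the demand unchanged. These rules do not alter the target, so
Lemma~\ref{Lem:instance} remains true. So does Theorem~\ref{Thm:match}, whose
proof used only that lemma, the finiteness of symbolic behaviour and
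Fact~\ref{Fact:ud}. The monomial above has exactly one symbolic transition. Its
label is $\mu$, its demand is $\{x_1^{\mu_1},\dots,x_k^{\mu_k}\}$, and its target
is bisimilar to $v$.

Now let $t\bis u$ be sums of monomials. By Theorem~\ref{Thm:match}, each monomial
of either has a counterpart in the other with the same $\mu$, the same factors
$\Get_{\mu_i}(x_i)$ up to order, and a last factor $\tau v'$ with $v\bis v'$. By
induction on height, $v\approx v'$ is provable. So U4 equates the two monomials,
and A1--A4 prove $t\approx u$.

\medskip
\textsc{Statement 2.} We now define $\theta(x)=\kappa(x+a\nil+\bar a\nil)$ and
$\Put_\mu(x)=\kappa^j(\theta(x))$, and define $\otimes$ from these as before. As
$\kappa$ acts as $\gamma$ on processes with at most one initial action,
$\Put_\mu$ and $\otimes$ have the transitions listed above. With distinct
variables $x_\mu,y_\mu$, write $X=\sum_\mu\Put_\mu(x_\mu)$ and
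$Y=\sum_\mu\Put_\mu(y_\mu)$. In a closed instance, the $\mu$-derivatives of $X$
are the $\tau$-derivatives of $x_\mu$. Hence the following are sound:
\[
\begin{array}{ll}
\mathrm{G1}& X\pl Y\approx\sum_\mu\Put_\mu(x_\mu\otimes\tau Y)
 +\sum_\mu\Put_\mu(\tau X\otimes y_\mu)
 +\sum_\alpha x_\alpha\otimes y_{\bar\alpha}\\[2pt]
\mathrm{G2}& \kappa(X+ay+\bar az)\approx\Put_\tau(x_\tau)\\[2pt]
\mathrm{G3}& \kappa\bigl(\sum_{\mu\ne\beta}\Put_\mu(x_\mu)\bigr)\approx
 \sum_{\mu\ne\beta}\Put_{\pi(\mu)}(x_\mu)\qquad(\beta\in\{a,\bar a\})\enspace .
\end{array}
\]
Our axioms are G1--G3, U2, U3, A1--A4, and the equations saying that $\Put_\mu$
and $\otimes$ preserve $\nil$ and $+$ in each argument. As in
Proposition~\ref{Prop:ground}, it suffices to prove $p\pl q$ and $\kappa(p)$ equal
to trees when $p$ and $q$ are trees.

Let $p_\mu$ be the sum of the terms $\tau p'$, for the summands $\mu p'$ of $p$.
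Then $p\approx\sum_\mu\Put_\mu(p_\mu)$ is provable, and likewise for $q$.
Substitute $p_\mu,q_\mu$ for $x_\mu,y_\mu$ in G1, and replace the instances of $X$
and $Y$ by $p$ and $q$. After distributing over sums, U3 and U2 express $p\pl q$
as a sum of terms $\mu(p'\pl q)$, $\mu(p\pl q')$ and $\tau(p'\pl q')$, where
$p',q'$ are derivatives of $p,q$. By induction on $\depth(p)+\depth(q)$, this is
provably a tree.

If $p$ has summands $ap'$ and $\bar ap''$, then $p\approx p+ap'+\bar ap''$, and G2
applies to $\kappa(p)$. Otherwise $p_\beta=\nil$ for some $\beta\in\{a,\bar a\}$,
and G3 applies. In both cases, distribution over sums and U2 turn the result into
a tree.
\end{proof}

\begin{rem}
The arity cannot be lowered further: no set of auxiliary constants gives a finite
ground-complete axiomatization. A process containing a constant of infinite depth
has infinite depth, so it cannot occur in a sequence of steps between CCS
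processes, and axioms that mention such constants can be dropped. The other
constants can be replaced by bisimilar trees. We would obtain a finite
ground-complete axiomatization of CCS itself, contrary to Moller's theorem. We do
not know whether a single unary operator in de Simone format can suffice.
\end{rem}

\end{document}
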